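# Exact errors of strong-coupling theories for a two-dimensional Fermi gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Many-body $T$-matrix theories are widely used for the normal state of a two-dimensional Fermi gas, but they have been ranked mainly by comparison with measurements and simulations. Here, we determine their leading errors analytically. We prove that, at every binding energy, the exact third virial coefficient lies strictly above the Nozières–Schmitt-Rink value and strictly below that of the fully self-consistent theory. At this order the self-consistent theory is the most accurate of the three standard schemes for weak binding and the least accurate for strong binding. At weak coupling the errors have these same signs at every temperature. We obtain a corrected equation of state that is exact through third order in the fugacity at any coupling, and through third order in the coupling at any fugacity.

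---

The two-dimensional (2D) Fermi gas with contact attraction is one of the simplest systems in which pairing competes with strong fluctuations. Its equation of state has been measured with ultracold atoms [1,2], making it a testing ground for methods used throughout condensed matter physics.

Most analytical treatments sum ladder diagrams. The common choices are the Nozières–Schmitt-Rink (NSR) theory [3], the partially self-consistent $GG_0$ theory [4], and the fully self-consistent $GG$ theory [5,6]. None comes with an error estimate. Controlled results are available from quantum Monte Carlo [7,8], from virial coefficients computed numerically to third [9,10] and fifth order [11], and from third-order perturbation theory at zero temperature [12].

Mulkerin *et al.* [13] compared the three theories with experiment. They found that $GG$ describes the data best, while NSR and $GG_0$ underestimate the density and pressure. Numerical comparisons have also been made in three dimensions [14,15]. Later, Hou and Drut [11] found that the resummed virial expansion is generally closer to the Monte Carlo data than to $GG$. These studies do not establish the sign of each error as the coupling is varied, or whether $GG$ must remain the best choice.

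In this paper we compare the three theories with the exact gas in two regimes: high temperature at arbitrary coupling, and weak coupling at arbitrary temperature. In both we find the sign and size of the leading error of each theory, and we then remove the error of $GG$. As usual, the diagrammatic series are treated order by order. The inequalities between their coefficients are proved without numerical input.

We set $\hbar=k_{\rm B}=2M=1$, so that the density of states per spin is $N_0=1/4\pi$. The $GG$ theory is defined by

$$
\begin{gathered}
G^{-1}=G_0^{-1}-\Sigma,\qquad \Sigma(k)=\sum_Q\Gamma(Q)G(Q-k),\\
\Gamma^{-1}(Q)=g_0^{-1}+\sum_kG(k)G(Q-k).
\end{gathered}\tag{1}
$$

The sums run over momenta and Matsubara frequencies, and $g_0$ is renormalized in favor of the binding energy $\varepsilon_B$. In $GG_0$, the propagator in $\Sigma$ and one propagator in $\Gamma$ are bare. In NSR all three are bare and $G=G_0+G_0\Sigma G_0$. Following Ref. [13], the density $n$ is found from $G$, and the pressure from $P=\int n\,d\mu$. We always take the solution connected to the ideal gas.

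With $z=e^{\beta\mu}$ and $x=\beta\varepsilon_B$, the virial expansion reads $P=2N_0T^2\sum_jb_j(x)z^j$. We write $\Delta b_j$ for the interaction part of $b_j$. All three theories contain the exact second coefficient, which can be written as [16]

$$
\Delta b_2=\int_0^\infty dU\,\frac{x^U}{U!},\tag{2}
$$

where $U!$ is the gamma function at $1+U$. They first differ at order $z^3$. Our central result is that, **for every $x>0$,**

$$
b_3^{\rm NSR}<b_3<b_3^{GG},\qquad b_3^{GG_0}=\tfrac23b_3^{\rm NSR}+\tfrac13b_3^{GG}.\tag{3}
$$

To derive Eq. (3), we first put the exact coefficient in a form that displays the three approximations. As in Refs. [17,18], we start from two spin-up atoms 1 and 2 and a spin-down atom 3. Let $Z(\beta)$ be the connected interaction part of their relative partition function. Including the center of mass gives $\Delta b_3=3Z$.

In the Jacobi momenta $\mathbf k=(\mathbf k_1-\mathbf k_3)/\sqrt2$ and $\mathbf p=(2\mathbf k_2-\mathbf k_1-\mathbf k_3)/\sqrt6$, the relative energy is $k^2+p^2$. Exchanging atoms 1 and 2 sends $\mathbf p$ to $\mathbf q=(\sqrt3\,\mathbf k-\mathbf p)/2$. At energy $-s$, antisymmetrized propagation between two contact vertices is therefore $\chi_s-\pi X_s$, where

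$$
\chi_s=\int\frac{d\mathbf k}{k^2+p^2+s},\qquad X_s(\mathbf p,\mathbf q)=\frac{1}{\pi\,(p^2+q^2+\mathbf p\cdot\mathbf q+3s/4)}.
$$

The bare attraction $\tilde g$ in this normalization obeys $\tilde g^{-1}-\chi_s=\pi\ln[(p^2+s)/\varepsilon_B]$. The Dyson term with $m$ vertices contributes $\tilde g^m{\rm Tr}[(\chi_s-\pi X_s)^m-\chi_s^m]/m$ to $\int d\beta\,e^{-s\beta}Z/\beta$. Summing over $m$ and differentiating gives, for large $s$,

$$
\int_0^\infty d\beta\,e^{-s\beta}Z=\partial_s{\rm Tr}\ln(1+K_s),\qquad K_s=\frac{1}{\ln[(p^2+s)/\varepsilon_B]}X_s.\tag{4}
$$

The derivative removes the ultraviolet divergence of ${\rm Tr}\,K_s$. The term $K_s^l$ describes closed histories with $l$ ladders, in which atom 3 changes partner after each ladder.

In 2D the energy can be scaled out of such kernels, an observation we take from Rajeev [19]. Under $\mathbf p\to\sqrt s\,\mathbf p$ we have $K_s\to[\ln(s/\varepsilon_B)+D]^{-1}X$, where $D=\ln(1+p^2)$ and $X=X_1$ contain no parameters. The boundary term from rescaling the cutoff $\Lambda$ vanishes as $1/\ln\Lambda$. The right-hand side of Eq. (4) becomes

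$$
\frac1s\int_0^\infty dU\Big(\frac{\varepsilon_B}{s}\Big)^UF(U),\qquad F(U)={\rm Tr}\big[e^{-U(D+X)}-e^{-UD}\big].
$$

Since $s^{-1-U}$ is the Laplace transform of $\beta^U/U!$, we obtain

$$
\Delta b_3=3\int_0^\infty dU\,\frac{x^U}{U!}F(U).\tag{5}
$$

The coupling now appears only in a positive weight. Any inequality for $F(U)$ thus holds for $b_3$ at all couplings.

Expanding in $X$ gives $F=\sum_{l\ge1}(-1)^lc_l$, with

$$
c_l(U)=\frac{U^l}{l!}\int\prod_{i=1}^ld\mathbf p_i\,X(\mathbf p_i,\mathbf p_{i+1})\,\Big\langle e^{-U\sum_iu_iD(p_i)}\Big\rangle>0.\tag{6}
$$

Here $\mathbf p_{l+1}=\mathbf p_1$, and the average is uniform over $u_i\ge0$ with $\sum_iu_i=1$. We define $C_l=3\int dU\,c_l\,x^U/U!$.

Convexity of the exponential gives $c_l\le(U^l/l!){\rm Tr}(X^le^{-UD})$. Writing each kernel as an integral of Gaussians, we find the diagonal elements

$$
X^2(\mathbf p,\mathbf p)=\frac{4}{3\pi(1+p^2)},\qquad X^3(\mathbf p,\mathbf p)=\frac{4}{3\pi}\int\frac{dt_1dt_2}{(1+p^2)\sigma+3t_2^2/4},
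$$

where $t_i\ge0$, $t_1+t_2+t_3=1$ and $\sigma=t_1t_2+t_2t_3+t_3t_1$. Hence

$$
c_2\le\frac{2U}{3},\qquad c_3\le\frac{2I}{9}U^2,\qquad I=\int\frac{dt_1dt_2}{\sigma}=-2\int_0^1\frac{\ln u\,du}{1-u+u^2}\simeq2.344.\tag{7}
$$

Both bounds are attained as $U\to0$. The integrals are then dominated by $D\sim1/U$, where the $D(p_i)$ differ only by amounts of order one. More generally, $c_l\le4\|X\|^{l-2}U^{l-1}/(3\,l!)$ for $l\ge2$. As $X$ is bounded (see below), the series $\Delta b_3=\sum_l(-1)^lC_l$ converges for every $x$.

We next identify the terms kept by each theory. In the fugacity expansion of a diagram [18], a fermion loop that winds $j\ge1$ times around imaginary time carries a factor $z^j$. The NSR pressure consists of a single ring, by which we mean a closed particle-particle ladder. The $GG$ theory derives from a Luttinger–Ward functional [20]. It contains, with their exact weights, all diagrams obtained by repeatedly inserting further rings into the lines of a ring.

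A ring has two fermion loops and each insertion adds one, so at most two rings occur at order $z^3$.

- With one ring, one loop winds twice and the spin-down atom changes partner once per period. This is the term $l=1$.
- With two rings, there are three loops that each wind once. The loop shared by the rings meets the other two in consecutive blocks of time. This is the term $l=2$.

Histories with $l\ge3$ have neither form. The two-ladder truncation resembles the Born approximation to the three-body $T$ matrix used in Ref. [21].

The $GG_0$ theory must be treated through its density. Density diagrams arise by opening one line of a pressure diagram, and opening a given loop amounts to differentiating its fugacity. Each of the three loops of the $l=2$ term therefore supplies one third of its contribution to $n$.

In $GG_0$, the dressed line of each ladder can be taken to continue the external line, and its partner is always bare. Every ring must then be attached to the opened loop. This places no restriction on the $l=1$ term, but for $l=2$ it allows only the shared loop to be opened. We conclude that

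$$
\Delta b_3^{\rm NSR}=-C_1,\qquad\Delta b_3^{GG_0}=-C_1+\tfrac13C_2,\qquad\Delta b_3^{GG}=-C_1+C_2.\tag{8}
$$

This gives the identity in Eq. (3). With $R=F+c_1$, the two inequalities follow if

$$
0<R(U)<c_2(U)\qquad\text{for all }U>0.\tag{9}
$$

The upper bound is the delicate one. The terms $c_l$ need not decrease, and exchange is attractive in the odd partial waves.

To prove Eq. (9), we separate functions that are even and odd under $\mathbf p\to-\mathbf p$. With $A=p^2+q^2+3/4$, we have $X=X_e-X_o$, where

$$
X_e=\frac1\pi\frac{A}{A^2-(\mathbf p\cdot\mathbf q)^2},\qquad X_o=\frac1\pi\frac{\mathbf p\cdot\mathbf q}{A^2-(\mathbf p\cdot\mathbf q)^2}.
$$

Both operators are positive semidefinite. They are integrals over $t>0$ of $e^{-tA}\cosh(t\,\mathbf p\cdot\mathbf q)$ and $e^{-tA}\sinh(t\,\mathbf p\cdot\mathbf q)$, and every power of $\mathbf p\cdot\mathbf q$ is a positive semidefinite kernel. Using $A^2-(\mathbf p\cdot\mathbf q)^2\ge3A^2/4$, the Schur test with the function $1/p$ gives

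$$
\|X_e\|\le4\pi/3,\qquad\|X_o\|\le8/(3\pi)<0.85.
$$

The two sectors decouple, so $R=R^e+R^o$ and $c_2=c_2^e+c_2^o$. In terms of $v=p^2q^2/A^2\le1/4$, the angular averages of the squared kernels are

$$
\overline{X_e^2}=\frac{1-v/2}{\pi^2A^2(1-v)^{3/2}},\qquad\overline{X_o^2}=\frac{v/2}{\pi^2A^2(1-v)^{3/2}}.\tag{10}
$$

It follows that $c_2^o\le c_2^e/7$, and so $c_2^e\ge7c_2/8$.

We also need a lower bound on $c_2$. Let $r=(p^2+q^2)/2$. By convexity, the average in Eq. (6) is at least $(1+r)^{-U}$. Integrating the sum of Eqs. (10) over $p^2-q^2$ and setting $y=r/(1+r)$, we find

$$
c_2\ge\frac{32U^2}{3}\int_0^1\frac{y(1-y)^{U-1}\,dy}{(1+3y)(3+y)}\ge\frac{32U(U+2)^2}{3(U+1)(U+8)(3U+8)}\equiv\underline c(U).\tag{11}
$$

The second step is Jensen's inequality for the weight $y(1-y)^{U-1}$, whose mean is $2/(U+2)$. The function $\underline c$ increases, $\underline c/U$ decreases, and $\underline c(3)>1.069$.

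The main tool is Stahl's theorem [22]. For Hermitian matrices $H$ and $B$, it states that ${\rm Tr}\,e^{H-\xi B}=\int e^{-\xi t}dm(t)$, where $m$ is a positive measure supported between the extreme eigenvalues of $B$.

To apply it, we project $D$ and $X$ onto functions that are constant on the cells of a finite, inversion-symmetric momentum grid. Projection preserves positivity and the norm bounds. As the grid is refined and enlarged, each integral (6) converges by dominated convergence. The supports given below bound the tail of the series uniformly, so the resulting inequalities pass to the continuum.

Taking $H=-UD$ and $B=UX$ in each sector gives a measure $m=m_e+m_o$. Here $m_e$ is supported in $[0,4\pi U/3]$ and $m_o$ in $[-0.85U,0]$, and

$$
c_l=\int\frac{t^l}{l!}\,dm,\qquad R=\int t^2\phi(t)\,dm,\qquad\phi(t)=\frac{e^{-t}-1+t}{t^2}.
$$

The function $\phi(t)=\int_0^1(1-u)e^{-ut}du$ is positive, decreasing and convex. Jensen's inequality for the measure $t^2dm$ gives

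$$
R\ge2c_2\,\phi(3c_3/c_2)>0,\tag{12}
$$

which is the lower bound in Eq. (9).

For the upper bound we begin with the even sector. For $t\ge0$ we have $\phi(t)\le3/(6+2t)$. This holds because $(6-4t+t^2)e^t-6-2t$ vanishes with its slope at $t=0$ and has second derivative $t^2e^t$. Applying Jensen's inequality to the concave function $t/(3+t)$ with the measure $t\,dm_e$ gives

$$
R^e\le\frac{3c_1^ec_2^e}{3c_1^e+2c_2^e}\le\frac{2c_2^e}{2+c_2^e}.\tag{13}
$$

In the last step we used $c_1^e=U\,{\rm Tr}(X_ee^{-UD})\le4/3$, which follows from $X_e(\mathbf p,\mathbf p)\le4/[3\pi(1+p^2)]$.

Suppose first that $U\le3$. The support of $m_o$ gives $R^o\le2\phi(-0.85U)\,c_2^o$, and Eq. (11) gives $c_2^e\ge0.31U$. Therefore

$$
\frac{c_2-R}{c_2^e}\ge\frac{0.31U}{2+0.31U}-\frac{2\phi(-0.85U)-1}{7}.
$$

The right-hand side is concave and vanishes at $U=0$. At $U=3$ it exceeds $0.317-0.265>0$. It is thus positive on the whole interval $0<U\le3$.

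For $U\ge3$ we need a bound on $R^o$ that does not grow with $U$. Let $Y=D^{-1/2}X_oD^{-1/2}$ and $\kappa^2={\rm Tr}\,Y^2$. The function $\omega(r)=r/\ln(1+r)=\int_0^1(1+r)^udu$ is concave, so $\omega(p^2)\omega(q^2)\le\omega(r)^2$. Equation (10) with $v\le1/4$ then gives

$$
\kappa^2\le3^{-3/2}\int_0^\infty\frac{r\,\omega(r)^2\,dr}{(r+3/8)^4}\le3^{-3/2}\left[\int_0^2\frac{r(1+r/2)^2\,dr}{(r+3/8)^4}+\frac1{\ln3}\right].
$$

We used $\omega\le1+r/2$ for $r\le2$, and $(r+3/8)^4\ge r^3(1+r)$ for $r\ge2$. The remaining integral is elementary and is less than $1.75$, so $\kappa<0.72$. On the grid $Y$ is replaced by a compression of itself, which cannot increase $\kappa$. In particular, $D-X_o>0$.

We now use Klein's inequality [23]: for convex $f$,

$$
{\rm Tr}\,[f(D-X_o)-f(D)+f'(D)X_o]\ge0.
$$

The function $f(E)=-4e^{-2}\ln E-e^{-UE}$ is convex for $E>0$, since $(UE)^2e^{-UE}\le4e^{-2}$. For this choice the inequality reads

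$$
R^o\le\frac4{e^2}\sum_{l\ge2}\frac{{\rm Tr}\,Y^l}{l}\le\frac4{e^2}\big[-\ln(1-\kappa)-\kappa\big]<0.3.\tag{14}
$$

Equation (13) also gives $R^e\le2c_2/(2+c_2)$. For $U\ge3$ we have $c_2>1.069$, and so

$$
c_2-R>\frac{c_2^2}{2+c_2}-0.3>0.07.
$$

This completes the proof of Eqs. (9) and (3).

Because Eq. (9) holds at each $U$, it survives differentiation with respect to $\ln x$. The errors of NSR and $GG$ therefore grow monotonically with the binding energy, and the two theories also bracket the third-order coefficient of Tan's contact.

The proof supplies error bars as well. Let $B_k=(x\partial_x)^k\Delta b_2$. Combining Eqs. (7), (9) and (12) with $2\phi(t)\ge1-t/3$ gives

$$
0<b_3-b_3^{\rm NSR}<2B_1,\qquad0<b_3^{GG}-b_3\le\frac{2I}{3}B_2.\tag{15}
$$

These bounds require only the two-body result (2). Both upper bounds are asymptotically sharp as $x\to0$, where $B_k\simeq k!/L^{k+1}$ with $L=\ln(1/x)$.

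We can now rank the theories. Write the exact coefficient as $\Delta b_3=-C_1+\theta(x)C_2$, where $0<\theta<1$. By Eq. (8), the most accurate scheme is $GG$ if $\theta>2/3$, $GG_0$ if $1/6<\theta<2/3$, and NSR if $\theta<1/6$.

For weak binding, we integrate Eq. (12). Its right-hand side is convex and homogeneous in $(c_2,c_3)$, so $\theta\ge2\phi(3C_3/C_2)$. Equation (11) implies $c_2\ge(2U/3)(1-U/2)$, and hence

$$
\frac{3C_3}{C_2}\le\frac{2IB_2}{2B_1-B_2}.
$$

Since $e^{-\gamma_EU}/U!$ decreases, where $\gamma_E$ is Euler's constant, we also have $B_2/B_1\le2/(L-\gamma_E)$. For $x\le0.005$ these estimates give $3C_3/C_2<1.27$ and $\theta>0.68$. The $GG$ theory is thus the best throughout this range, which includes the weakest coupling of Ref. [13].

For strong binding, the weight $x^U/U!$ is concentrated near $U=x$ and has total mass $\simeq e^x$. Equations (13) and (14) show that $R$ stays bounded. In contrast, $c_2$ grows. The region $p^2\lesssim1/U\ll q^2\ll1$, where $X\simeq4/(3\pi)$, and its mirror image give

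$$
c_2\simeq\frac{16}9\,U\int_0^\infty dp^2\,e^{-Up^2}\int_{1/U}^1\frac{dq^2}{q^2}=\frac{16}{9}\ln U.
$$

Thus $C_2\simeq(16/3)e^x\ln x$ and $\theta\to0$. The ranking is completely reversed, with NSR the best and $GG$ the worst. By continuity, $GG_0$ is the best in an intermediate range and is exact for at least one binding energy.

This failure of $GG$ arises from truncating atom-dimer scattering at the second Born term. It appears one order earlier in $z$ than the known problem with the dimer-dimer interaction [24]. The limiting errors are collected in Table I.

**Table I.** Error of each theory in $b_3$ (approximate minus exact), with $L=\ln(1/\beta\varepsilon_B)$.

| Theory | All $x$ | $x\to0$ | $x\to\infty$ |
|---|---|---|---|
| NSR | $-\theta C_2<0$ | $-2/L^2$ | $O(e^x)$ |
| $GG_0$ | $(\frac13-\theta)C_2$ | $-4/(3L^2)$ | $\frac{16}{9}e^x\ln x$ |
| $GG$ | $(1-\theta)C_2>0$ | $4I/(3L^3)$ | $\frac{16}{3}e^x\ln x$ |

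We turn to the degenerate gas, taking the coupling to be weak at an arbitrary fixed $z$. Let $w=\ln(1+z)$, and let $\rho=N_0Tw$ be the ideal density per spin. Primes denote derivatives with respect to $\mu$. The expansion parameter is the running coupling

$$
\alpha=gN_0=\frac{2}{\ln[(1+w)/x]},
$$

which to leading order is $1/\ln(k_{\rm F}a_{\rm 2D})$ at low temperature.

Through second order, the only diagram other than a single ring is the double Hartree term. It contributes $g^2\rho^2\rho'$ to the pressure and $g^2(\rho^2\rho''+2\rho\rho'^2)$ to the density. The $GG$ theory contains all of it and NSR none. The $GG_0$ theory contains only $g^2\rho^2\rho''$, which comes from opening the shared loop. Integrating over $\mu$, we obtain

$$
\begin{aligned}
P-P_{\rm NSR}&=\alpha^2N_0T^2\,w^2(1-e^{-w})+O(\alpha^3),\\
P-P_{GG_0}&=\alpha^2N_0T^2\,[w^2-2+2(1+w)e^{-w}]+O(\alpha^3).
\end{aligned}\tag{16}
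$$

Both theories underestimate the pressure and density at every temperature. Since $0<\rho\rho''\le\rho'^2$, the $GG_0$ error lies between two thirds of the NSR error and all of it. For $z\gg1$ both tend to $\alpha^2P_0$, where $P_0$ is the ideal pressure. This accounts for the similar underestimates seen in Ref. [13] in the weakly interacting degenerate regime.

At third order the Luttinger–Ward functional has two skeleton diagrams, the closed particle-particle and particle-hole ladders. The $GG$ theory omits the second. Because the thermodynamic potential is stationary in $G$ [20], the leading error is this diagram evaluated with bare lines:

$$
P_{GG}-P=g^3J+O(\alpha^4),\qquad J=\frac T3\sum_\Omega\int\frac{d\mathbf q}{(2\pi)^2}\,\Pi(q,i\Omega)^3.\tag{17}
$$

After the angular integration, the particle-hole bubble is

$$
\Pi(q,i\Omega)=2N_0\int_0^\infty dE\,n_F(E)\,{\rm Re}\big[(q^2+i\Omega)^2-4Eq^2\big]^{-1/2},
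$$

where $n_F$ is the Fermi function. The square root has a nonnegative real part, so $\Pi$ is positive and increases with $\mu$. Hence $J>0$ and $J'>0$, and $GG$ overestimates both the pressure and the density at every temperature.

This error is smaller than the NSR error by a factor of order $\alpha$, uniformly in $z$. To see this, note that $\Pi(q,i\Omega)\le\Pi(q,0)$ and $T\sum_\Omega\Pi\le\rho$. The static bubble is a thermal average of its ground-state form [25],

$$
\Pi(q,0)=N_0\int_0^\infty dE\,(-\partial_En_F)\,h(q^2/4E),\qquad h(u)=1-{\rm Re}\sqrt{1-1/u}.
$$

Using $\int_0^\infty h^2du=2\ln2$, the Cauchy–Schwarz inequality gives $\int\Pi(q,0)^2d\mathbf q/(2\pi)^2\le8\ln2\,N_0\rho\rho'$. The ratio of the leading $GG$ and NSR errors therefore obeys

$$
0<\frac{g^3J}{g^2\rho^2\rho'}\le\frac{8\ln2}{3}\,\alpha\qquad\text{for all }z.\tag{18}
$$

For $z\to\infty$ the ratio tends to $(2\ln2-1)\alpha$, from the known ground-state value of the diagram [12,26].

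The opposite limit provides an independent check of Eq. (5). For $z\to0$ we have $\Pi(q,\tau)=\rho\,e^{-q^2\tau(1-\tau/\beta)}$. Placing the three vertices at time intervals $\beta t_i$, in either cyclic order, gives

$$
J\to\frac23\beta^2\rho^3\int dt_1dt_2\int\frac{d\mathbf q}{(2\pi)^2}e^{-2\beta q^2\sigma}=\frac I3N_0^4T^2z^3.
$$

The corresponding error in $b_3$ is $I\alpha^3/6=4I/(3L^3)$, exactly as in Table I. Equations (16) likewise reproduce the other two weak-binding entries.

This agreement allows us to remove both errors with a single term. Let $\tilde J(z)=3J/(IN_0^4T^2)=z^3+O(z^4)$, and define

$$
\begin{gathered}
P_*=P_{GG}-2N_0T^2\,\tilde J(z)\,\delta\!\left(\frac{x}{1+w}\right),\\
\delta(x)=3\int_0^\infty dU\,\frac{x^U}{U!}\,[c_2(U)-R(U)].
\end{gathered}\tag{19}
$$

As $z\to0$, the subtracted term is the exact $z^3$ error of $GG$. As $\alpha\to0$, we have $\delta\to I\alpha^3/6$, and the term reduces to $g^3J$. It follows that

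$$
P_*-P=O(z^4)\ \text{ at every }x,\qquad P_*-P=O(\alpha^4)\ \text{ at every }z.\tag{20}
$$

In each regime this is at least one order better than any of the three theories. The correction requires no further self-consistency, since $\tilde J$ and $\delta$ are universal functions of one variable.

In conclusion, we have replaced the empirical ranking of three $T$-matrix theories by exact statements about their leading errors. The NSR and $GG$ theories bracket the true equation of state at high temperature for all couplings, and at weak coupling for all temperatures. The advantage of $GG$ is established at weak coupling, but it is not universal: at order $z^3$ the ranking reverses as the binding grows. We have not located the two crossover couplings, although they are fixed by the single function $\theta(x)$. Our results also do not bound the errors when the fugacity and the coupling are both of order one, where Eq. (19) is an interpolation. Whether the bracket persists there could be tested with quantum Monte Carlo.

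---

[1] K. Fenech *et al.*, Phys. Rev. Lett. **116**, 045302 (2016).

[2] I. Boettcher *et al.*, Phys. Rev. Lett. **116**, 045303 (2016).

[3] P. Nozières and S. Schmitt-Rink, J. Low Temp. Phys. **59**, 195 (1985).

[4] Q. Chen, J. Stajic, S. Tan, and K. Levin, Phys. Rep. **412**, 1 (2005).

[5] R. Haussmann, Z. Phys. B **91**, 291 (1993).

[6] M. Bauer, M. M. Parish, and T. Enss, Phys. Rev. Lett. **112**, 135302 (2014).

[7] E. R. Anderson and J. E. Drut, Phys. Rev. Lett. **115**, 115301 (2015).

[8] S. Ramachandran, S. Jensen, and Y. Alhassid, arXiv:2511.20599.

[9] X.-J. Liu, H. Hu, and P. D. Drummond, Phys. Rev. B **82**, 054524 (2010).

[10] V. Ngampruetikorn, J. Levinsen, and M. M. Parish, Phys. Rev. Lett. **111**, 265301 (2013).

[11] Y. Hou and J. E. Drut, arXiv:1908.00174.

[12] S. R. Beane, G. Bertaina, R. C. Farrell, and W. R. Marshall, arXiv:2212.05177.

[13] B. C. Mulkerin, K. Fenech, P. Dyke, C. J. Vale, X.-J. Liu, and H. Hu, arXiv:1509.08225.

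[14] H. Hu, X.-J. Liu, and P. D. Drummond, arXiv:0712.0037.

[15] M. Pini, P. Pieri, and G. C. Strinati, arXiv:1903.01960.

[16] M. E. Portnoi and I. Galbraith, arXiv:cond-mat/9805309.

[17] P. F. Bedaque and G. Rupak, arXiv:cond-mat/0206527.

[18] X. Leyronas, Phys. Rev. A **84**, 053633 (2011).

[19] S. G. Rajeev, arXiv:hep-th/9902025.

[20] J. M. Luttinger and J. C. Ward, Phys. Rev. **118**, 1417 (1960); G. Baym, Phys. Rev. **127**, 1391 (1962).

[21] V. Ngampruetikorn, M. M. Parish, and J. Levinsen, arXiv:1410.7797.

[22] H. R. Stahl, Acta Math. **211**, 255 (2013); A. Eremenko, Sb. Math. **206**, 87 (2015).

[23] E. Carlen, Contemp. Math. **529**, 73 (2010). Our use of it follows the idea of the second-order spectral shift function of L. S. Koplienko, Sib. Math. J. **25**, 735 (1984).

[24] L. He, H. Lü, G. Cao, H. Hu, and X.-J. Liu, Phys. Rev. A **92**, 023620 (2015).

[25] P. F. Maldague, Surf. Sci. **73**, 296 (1978).

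[26] N. Kaiser, Ann. Phys. (N.Y.) **350**, 549 (2014).
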